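\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\GL}{GL}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\fk{\mathbf k}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bC{\mathbf C}\def\bD{\mathbf D}
\def\bE{\mathbf E}\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bK{\mathbf K}
\def\bO{\mathbf O}\def\bR{\mathbf R}\def\bS{\mathbf S}
\def\la{\lambda}\def\La{\Lambda}\def\Ga{\Gamma}\def\eps{\varepsilon}
\def\ot{\otimes}\def\Id{\mathrm{Id}}\def\fab{\mathsf{fab}}
\def\pol#1#2{#2\mbox{-}\mathsf{mod}^{#1}}

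\title{On polynomial functors of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every degree $n$ and every prime $p$ we determine the representation type
of polynomial functors from free abelian groups to $p$-adic modules. We do the
same for weakly alternative functors, for functors to vector spaces and for
torsion free functors. The main tool is a description, for $n<2p$, of the
corresponding ring by congruences between Schur algebras. It also gives the
global form of a conjecture of Drozd, extended to all degrees up to $2p-2$.
Finally, we show that integral functors of degree at most $n$ are determined
by their localizations if and only if $n\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Eilenberg and Mac\,Lane introduced polynomial functors in order to compute the
homology of the spaces now named after them \cite{em}. On free abelian groups,
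the functors of bounded degree are the modules over an order, so one can ask
whether they can be classified. Drozd classified quadratic functors \cite{qu}
and proved that cubic ones are wild \cite{cu}. He found several tame classes of
cubic functors, among them weakly alternative functors, functors to vector
spaces and torsion free functors. He also conjectured a description of the
functors of prime degree $p$ over $\Z[1/(p-1)!]$. Zimmermann proved this
description over the $p$-adic integers $\Z_p$, in work begun with K\"onig
\cite{zi}. To our knowledge, the representation type at a prime $p$ has so far
been studied only in degrees $n\le p$ and $n\le3$.

Here we determine it for all $n$ and $p$. The answer for functors of degree at
most $n$ is given in the following table, where $\fk$ is an algebraically
closed field of characteristic $p$.
\[
\begin{array}{l|c|c|c}
 &\text{finite}&\text{tame}&\text{wild}\\ \hline
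\text{all, over }\Z_p& &n\le p&n\ge p+1\\
\text{weakly alternative, over }\Z_p& &n\le p+1&n\ge p+2\\
\text{vector spaces over }\fk&n\le p&n=p+1&n\ge p+2\\
\text{torsion free over }\Z_2&n\le2&n=3&n\ge4\\
\text{torsion free over }\Z_3&n\le4&\text{none}&n\ge5\\
\text{torsion free over }\Z_p,\ p\ge5&n\le p+1&n=p+2&n\ge p+3
\end{array}
\]
In the first two rows we do not separate finite from tame type. The rows are
proved in Sections~\ref{s3}--\ref{s6}. Two entries, the tameness of weakly
alternative functors and of vector spaces for $p=2$, $n=3$, are quoted from
\cite{cu}. Torsion free cubic functors are treated anew, because the
description of the $2$-adic order used in \cite{cu} needs a correction.

The proofs rest on Section~\ref{s2}. There we compare polynomial functors with
modules over Schur algebras, as was also done in \cite{xa,zi}. For $n<2p$ the
whole difference is accounted for by Fermat's congruence $x^p\equiv x$, and
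this yields the order explicitly. In Section~\ref{s7} we deduce Drozd's
conjecture over $\Z[1/(p-1)!]$, together with an extension to degrees
$n\le2p-2$. We also construct two quartic functors that are locally isomorphic
but not isomorphic. Their existence was suggested at the end of
\cite[Section~6]{cu}.

\section{Generalities}\label{s1}

Let $\fab$ be the category of finitely generated free abelian groups. For a
commutative noetherian ring $\bR$, let $\pol n\bR$ be the category of functors
$F$ from $\fab$ to finitely generated $\bR$-modules such that $F(0)=0$ and the
cross-effects of order greater than $n$ vanish. We call $F$ \emph{weakly
alternative} if $F(\Z)=0$, and \emph{torsion free} if all its values are
torsion free. These categories grow with $n$. So it suffices to prove wildness
in the least degree claimed, and tameness in the greatest.

Fix $V=\Z^N$ with $N>n$. Consider the integer valued polynomials on $\End V$ of
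degree at most $n$ without constant term. They form a group with basis
$\binom x\alpha=\prod\binom{x_{ij}}{\alpha_{ij}}$, $1\le|\alpha|\le n$. Its dual
$\bA_n$ is spanned by the evaluations $[\varphi]$, $\varphi\in\End V$, and is a
ring with $[\varphi][\psi]=[\varphi\psi]$. By a theorem of Pirashvili \cite{pi}
(see also \cite{xa}), $F\mapsto F(V)$ identifies $\pol n\bR$ with the category
of finitely generated $\bR\ot\bA_n$-modules.

The Schur algebra $\bS_d=\End_{\Sigma_d}(V^{\ot d})$ is dual to the group of
forms of degree $d$ on $\End V$ with integer coefficients. Restriction of
functionals gives an embedding of rings
\[
\bA_n\subseteq\bS_1\times\dots\times\bS_n,
\]
which is an equality after inverting $n!$. Hence $\Q\ot\bA_n$ is a product of
full matrix algebras over $\Q$, one for each partition $\la$ with
$1\le|\la|\le n$. We call this factor the \emph{component} $\la$. Its simple
module is the Schur functor $S_\la$.

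Until Section~\ref{s7} we fix $p$, put $\bA=\Z_p\ot\bA_n$, and take $\bS_d$
over $\Z_p$. Congruences are modulo $p$. Put $\bar V=V/pV$, and let $L(\la)$ be
the simple $\bS_{|\la|}$-module of highest weight $\la$. The partition $\la$ is
\emph{restricted} if $\la_i-\la_{i+1}<p$ for all $i$. By Steinberg's theorems
\cite{st}, the restricted $L(\la)$ are absolutely simple and pairwise
non-isomorphic over $\mathrm{SL}(V)$, hence over $\bA$. Any other $L(\la)$ is a
tensor product of Frobenius twists of restricted ones. Since $\bA$ does not see
the twist, such an $L(\la)$ is a functor of degree less than $|\la|$. By
induction, the restricted $L(\la)$ are all the simple $\bA$-modules. We choose
orthogonal primitive idempotents $e_\la\in\bA$ belonging to them and put
$\eps=\sum e_\la$. Then $\eps\bA\eps$ is the basic ring of $\bA$.

A category is \emph{wild} if some full subcategory of it has a full, dense
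functor, reflecting isomorphisms, to the finite dimensional modules over the
free algebra in two generators over $\F_p$ or $\fk$. \emph{Tame} has its usual
meaning: the indecomposable objects lie in families with at most one parameter.
For a matrix problem over $\F_p$ this is understood over $\fk$. We always prove
tameness by reduction to a problem known to be tame.

We use three standard facts. In them $\bO$ is a module-finite algebra over
$\Z_p$ or $\fk$ whose simple modules are absolutely simple.
\begin{enumerate}
\item[(a)] Wildness and infinite type pass to $\bO$ from its quotient rings and
from the rings $e\bO e$, $e$ an idempotent. The same holds for lattices over
orders, and for them these properties also pass from overorders. Indeed,
restriction and $\bO e\ot_{e\bO e}-$ (taken modulo torsion for lattices) are
full embeddings.
\item[(b)] Consider the quiver of $\bO$, whose arrows are counted by
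$\mathrm{Ext}^1$ between simple modules. The modules over $\bO/\rad^2\bO$ are
described by the representations of the separated quiver \cite[X.2]{ars}. So
$\bO$ is of infinite type if the separated quiver contains a Euclidean graph.
It is wild if some connected component of that quiver contains a Euclidean
graph properly. For instance, a vertex with three loops makes $\bO$ wild.
\item[(c)] An order $\bO$ is a \emph{B\"ackstr\"om order} if $\rad\bO=\rad\bH$
for a hereditary overorder $\bH$. Form a quiver with $[H:U]$ arrows from each
simple $\bO$-module $U$ to each simple $\bH$-module $H$. There is a full, dense
functor, reflecting isomorphisms, from $\bO$-lattices to the representations of
this quiver without simple summands \cite{rr}. So the lattices and the quiver
have the same representation type.
\end{enumerate}

\begin{lemma}\label{star}
Let $U$ be a simple $\bA$-module and let $m$ be the sum of its multiplicities
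in the reductions modulo $p$ of the $S_\la$, $1\le|\la|\le n$. Then
$\bA$-lattices are of infinite type if $m\ge4$, and wild if $m\ge5$.
\end{lemma}
\begin{proof}
Let $e$ be a primitive idempotent belonging to $U$. The ring $e\bA e$ is local
with residue field $\F_p$. In each non-zero space $e(\Q_p\ot S_\la)$ choose a
maximal chain of $e\bA e$-lattices. The stabilizers of these chains form a
hereditary order $\bH$ with $m$ simple modules, all one-dimensional. We have
$e\bA e\subseteq\Z_p+\rad\bH$. The latter ring is a B\"ackstr\"om order whose
quiver is a star with $m$ arms. Now apply (a) and (c).
\end{proof}

\section{Degrees below $2p$}\label{s2}

For a partition $\mu$ with $0\le|\mu|<p$ put $N_\mu=\bar V\ot L(\mu)$. This is
a module over $\bS_{|\mu|+1}$. The same vector space, regarded as
$\bar V^{(1)}\ot L(\mu)$ with $\bar V^{(1)}$ the Frobenius twist, is the simple
module $L(\mu+(p))$ over $\bS_{|\mu|+p}$.

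\begin{prop}\label{cong}
Let $n<2p$. An element $(s_1,\dots,s_n)\in\prod\bS_d$ belongs to $\bA$ if and
only if $s_{|\mu|+1}$ and $s_{|\mu|+p}$ induce the same operator on $N_\mu$ for
every $\mu$ with $0\le|\mu|\le n-p$.
\end{prop}
\begin{proof}
Let $|\alpha|\le n$. If all $\alpha_{ij}<p$, then $\binom x\alpha$ has
coefficients in $\Z_p$. Otherwise exactly one $\alpha_{ij}$ is at least $p$,
and $p$ divides $\alpha!$ exactly once. In that case
$\alpha!\binom x\alpha\equiv(x_{ij}^p-x_{ij})g$ with $\deg g\le n-p$.
Conversely, every polynomial $(x_{ij}^p-x_{ij})g/p$ with integral $g$ is
integer valued. Therefore $(s_d)\in\bA$ if and only if
\[
s_{l+p}(x_{ij}^pg)\equiv s_{l+1}(x_{ij}g)
\]
for all $i,j$ and all forms $g$ of degree $l\le n-p$.

As $l<p$, the algebra $\bS_l/p\bS_l$ is split semisimple. So the forms of
degree $l$ are spanned modulo $p$ by the matrix coefficients $g$ of the modules
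$L(\mu)$, $|\mu|=l$. For these $g$, the products $x_{ij}g$ and $x_{ij}^pg$ are
the corresponding matrix coefficients of the two actions on $N_\mu$.
\end{proof}

Let $\bG(r)$ be the subring of
$\Mat(r+1,\Z_p)\times\Mat(2,\Z_p)^{p-2}\times\Z_p$ defined as follows. Write
its elements as $s=(C^1,\dots,C^{p-1},b)$, and split each $C^i$ into four
blocks so that $C^i_{22}$ has size one. The conditions are
\[
C^i_{12}\equiv0,\qquad C^i_{22}\equiv C^{i+1}_{11}\quad(i<p-1),\qquad
C^{p-1}_{22}\equiv b.
\]
Put $\tau(s)=C^1_{11}\bmod p$, an element of $\Mat(r,\F_p)$.

The next lemma is essentially known (cf.~\cite{ko}). We include the argument
because we need to identify $\tau$.

\begin{lemma}\label{schur}
For $d<p$ the ring $\eps\bS_d\eps$ is a product of copies of $\Z_p$. For
$p\le d<2p$ it is a product of copies of $\Z_p$ and of the rings $\bG(r_\mu)$,
where $|\mu|=d-p$ and $r_\mu=\dim\eps N_\mu$. The matrix $C^1$ of $\bG(r_\mu)$
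lies in the component $\mu+(p)$, and $\tau$ is the action on $\eps N_\mu$.
\end{lemma}
\begin{proof}
The ring $\bS_d$ is Morita equivalent to the endomorphism ring of the sum of
the Young lattices $Y^\la$, $|\la|=d$, where $Y^\la$ corresponds to $L(\la)$.
The $Y^\la$ with $\la$ restricted are the indecomposable projective
$\Z_p\Sigma_d$-modules. The character of $Y^\la$ is $\chi^\la$ plus characters
of partitions dominating $\la$. For these facts see \cite{ma}.

A block of $\Z_p\Sigma_d$ of defect zero contributes a factor $\Z_p$. For
$d<2p$ the other blocks correspond to the $p$-cores $\mu$ of size $d-p$, that
is, to all partitions of $d-p$. Such a block has $p$ characters. Its Brauer
tree is a line, ordered by dominance, without exceptional vertex \cite{jk}. The
greatest partition is $\mu+(p)$, and it is the only non-restricted one. By
\cite{ro}, the basic order of the block is obtained from $\bG(1)$ by keeping
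only the entry $C^1_{22}$ of $C^1$.

Thus $Y=Y^{\mu+(p)}$ is the rank one lattice given by this entry. Let $P$ be
its projective cover. Then $\Hom(P,Y)$ and $\Hom(Y,P)$ have rank one, and their
product is $p\End Y$. There are no maps between $Y$ and the other
indecomposable projectives. So adding $Y$ to the projectives gives the
endomorphism ring $\bG(1)$, with $\tau$ corresponding to $L(\mu+(p))=N_\mu$.
Finally, $\eps$ has rank $r_\mu$ on this simple module and rank one on the
other simple modules of the block. This turns $\bG(1)$ into $\bG(r_\mu)$.
\end{proof}

For $1\le m<p$ and $|\mu|=m-1$, let $r_\mu$ be the number of partitions
$\la\supset\mu$ of $m$. By Pieri's rule this agrees with the notation of the
lemma, since $N_\mu=\bigoplus_{\la\supset\mu}L(\la)$. Define
\[
\bB_m=\Bigl\{\,((a_\la),(s_\mu))\in\prod_{|\la|=m}\Z_p\times
\prod_{|\mu|=m-1}\bG(r_\mu)\ \Bigm|\
\tau(s_\mu)\equiv\diag(a_\la)_{\la\supset\mu}\Bigr\}.
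\]

\begin{theorem}\label{str}
If $n<p$, then $\bA$ is a maximal order. If $p\le n\le2p-2$, then $\bA$ is
Morita equivalent to
\[
\Z_p^t\times\bB_1\times\dots\times\bB_{n-p+1}
\]
for some $t\ge0$. Each $\bB_m$ is a B\"ackstr\"om order.
\end{theorem}
\begin{proof}
Every congruence of Proposition~\ref{cong} links a degree $m\le p-1$ with the
degree $m+p-1\ge p$. So no degree is involved for two values of $m$. By
Lemma~\ref{schur} and Pieri's rule, the congruences for a given $m$ are those
defining $\bB_m$. If we keep only the conditions $C^i_{12}\equiv0$, we get a
hereditary order $\bH$. Its radical lies in $\bB_m$, and $\bB_m/\rad\bH$ is
semisimple.
\end{proof}

For $n=p$ this is Zimmermann's theorem \cite{zi}. We also need two cases with
$n=2p-1$. Put $\bK=\{(a,b)\in\Z_p^2\mid a\equiv b\}$. The regular
representation of $\bK/p\bK$ is the reduction of
\[
\rho(a,b)=\begin{pmatrix}a&(b-a)/p\\0&a\end{pmatrix}.
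\]

\begin{exam}\label{ex2}
Let $p=2$, $n=3$. The degrees $1$ and $2$ give the order $\bB_1$. The module
$N_{(1)}=\bar V\ot\bar V$ is the reduction of the projective $\bS_2$-lattice
with components $(2)$ and $(1,1)$. Hence $\Theta=\eps N_{(1)}$ is uniserial,
with factors $\La^2,\Id,\La^2$ (reduced modulo $2$). So
$\eps\bA\eps=\Z_2\times\bC$, where $\Z_2$ is the component $(2,1)$ and
\[
\bC=\{(q,s)\in\bB_1\times\bG(3)\mid \tau(s)\text{ is the action of }q
\text{ on }\Theta\}.
\]
In particular,
\begin{equation}\label{triad}
e_{(1)}\bA e_{(1)}=\{(a,b,c)\in\Z_2^3\mid a\equiv b\equiv c\}.
\end{equation}
The simple module $\La^2$ occurs once in each of the components $(1,1)$ and
$(2)$, and twice in $(3)$.
\end{exam}

\begin{exam}\label{ex3}
Let $p=3$, $n=5$. The modules $N_{(2)}$ and $N_{(1,1)}$ are the reductions of
$V\ot S^2V$ and $V\ot\La^2V$. These are direct summands of $V^{\ot3}$, so they
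are projective over $\bS_3$. Their components show that they are the projective
covers of $L(2,1)$ and $L(1^3)$ respectively.

Let $e$ be $e_{(2,1)}$ or $e_{(1^3)}$. Then $e\bS_3e=\bK$. This ring acts by
$\rho$ on one of $eN_{(2)}$, $eN_{(1,1)}$, and the other is one-dimensional.
Also $eN_\mu=0$ for $|\mu|\le1$. In both cases $e\bA e$ is therefore
\[
\bE=\{(a,b,C,c)\in\Z_3^2\times\Mat(2,\Z_3)\times\Z_3\mid
a\equiv b\equiv c,\ C\equiv\rho(a,b)\}.
\]
For $e=e_{(1^3)}$, the entries $a,b,C,c$ lie in the components $(2,1)$,
$(1^3)$, $(4,1)$, $(5)$.

The map $\rad\bE\to\F_3^4$ sending $(a,b,C,c)$ to $(a,b,c_{21},c)/3$ is onto
and vanishes on $\rad^2\bE$. Hence the quiver of $\bE/3\bE$ has at least three
loops. So has the quiver of the quotient of $\bE$ obtained by forgetting $c$.
\end{exam}

\section{Wildness}\label{s3}

\begin{theorem}\label{all}
The category $\pol n{\Z_p}$ is tame if $n\le p$ and wild if $n>p$. In the
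second case the functors annihilated by $p^2$ are already wild.
\end{theorem}
\begin{proof}
The order $\bB_1$ is a B\"ackstr\"om order, and $\bH\ot_{\bB_1}U$ has length
$2$ over $\bB_1$ for every simple module $U$. The finitely generated modules
over such an order are tame \cite{pure}. This settles $n\le p$.

Let $n=p+1$ with $p$ odd, and put $e=e_{(2)}+e_{(1,1)}$. By Theorem~\ref{str},
$e\bA e=e\bB_2e$ is the ring
\begin{equation}\label{D}
\bD=\{(a,b,C)\in\Z_p^2\times\Mat(2,\Z_p)\mid C\equiv\diag(a,b)\}.
\end{equation}
Its radical is $J=p(\Z_p^2\times\Mat(2,\Z_p))$, and $J^2=pJ$. So its quiver has
two vertices, two loops at each, and one arrow in each direction. The separated
quiver is connected and contains a double arrow properly. Thus $\bD/J^2$ is
wild.

For $p=2$ we use the ring \eqref{triad}, as in \cite{cu}. Its quiver has three
loops. In both cases $p^2$ lies in the square of the radical, which gives the
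last claim.
\end{proof}

In particular, $\pol n\bR$ is wild for every subring $\bR\subseteq\Q$ in which
some prime less than $n$ is not invertible.

\section{Weakly alternative functors}\label{s4}

Quartic functors at the prime $2$ lie outside the range of Section~\ref{s2}.
For them a few extensions will suffice. Those between exterior powers are
classical (cf.~\cite{ku}).

\begin{lemma}\label{ext}
Let $p=2$ and $L=L(2,1,1)$, and take exterior powers modulo $2$. In
$\pol4{\F_2}$ there are non-split extensions, in both directions, between the
simple functors in each of the pairs
\[
(\La^1,\La^2),\quad(\La^2,\La^3),\quad(\La^3,\La^4),\quad(\La^4,L),\quad
(L,\La^2).
\]
\end{lemma}
\begin{proof}
The duality $F^\sharp(X)=F(X^*)^*$ fixes the simple functors, so one direction
is enough. A quotient of $\bar V^{\ot d}$ is generated by its $d$-th
cross-effect. Hence it has no non-zero quotient of degree less than $d$.

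The image of $\bar V^{\ot d}$ in the algebra $S(\bar V)/(v^2-v)$ is filtered
with factors $\La^d,\La^{d-1},\dots,\La^1$. So its two top factors form a
non-split extension. The reduction of $S_{(2,2)}$ is a quotient of
$\bar V^{\ot4}$. Its factors are $L$ and $L(2,2)=(\La^2)^{(1)}$, and the latter
is the functor $\La^2$. So it does not split either.

Finally, $(\La^3\ot\Id)/\La^4$ has the factors $L$ and $\La^4$. Its fourth
cross-effect is $\F_2^4/\langle(1,1,1,1)\rangle$, which has no non-zero
$\Sigma_4$-invariant vector. So $\La^4$ is not a direct summand.
\end{proof}

\begin{theorem}
The weakly alternative functors in $\pol n{\Z_p}$ are tame if $n\le p+1$ and
wild if $n\ge p+2$.
\end{theorem}
\begin{proof}
Let $n=p+1$. For $p=2$ these functors are classified in \cite[Section~4]{cu}.
Let $p$ be odd and $e=e_{(2)}$. The simple functor $L(2)$ does not vanish on
$\Z$, so $e$ annihilates every weakly alternative functor. The ring
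$\bB_2/\bB_2e\bB_2$ is a quotient of $(1-e)\bB_2(1-e)\simeq\bB_1$. Tameness now
follows from Theorem~\ref{str} and the tameness of $\bB_1$.

Let $n=p+2$. Denote by $\bA'$ the projection of $\bA$ to the components with at
least two rows. A projection of $V$ onto a summand of rank one acts as zero in
these components. Hence all $\bA'$-modules are weakly alternative.

If $p\ge5$, put $e=e_{(2,1)}+e_{(1^3)}$. By the definition of $\bB_3$, the
projection of $e\bA'e$ to the components $(2,1)$, $(1^3)$, $(p+1,1)$ is the
wild ring \eqref{D}. If $p=3$, put $e=e_{(1^3)}$. Then $e\bA'e$ is the quotient
of $\bE$ obtained by forgetting $c$, and it is wild by Example~\ref{ex3}.

If $p=2$, consider the quotient of $\bA$ whose modules are the weakly
alternative functors. By Lemma~\ref{ext}, its separated quiver contains a
$4$-cycle with sources $\La^2,\La^4$ and sinks $\La^3,L$. The functor
$\Z/4\ot\La^2$ gives a further arrow from the source $\La^2$. So this ring is
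wild too.
\end{proof}

\section{Polynomial vector spaces}\label{s5}

\begin{theorem}
The category $\pol n\fk$ is of finite type if $n\le p$, tame of infinite type
if $n=p+1$, and wild if $n\ge p+2$.
\end{theorem}
\begin{proof}
The algebra $\fk\ot\bB_1$ is the Brauer tree algebra of a line with $p$ edges,
so it is of finite type. This settles $n\le p$, as in \cite{zi}.

Let $n=p+1$. The type is infinite because of the rings \eqref{triad} and
\eqref{D}. Modulo $p$ they lose one loop at each vertex, and their separated
quivers become $\tilde A_1$ and $\tilde A_3$. Tameness for $p=2$ is proved in
\cite[Section~5]{cu}.

For odd $p$ we have to consider $\fk\ot\bB_2$. Put $e_0=e_{(2)}+e_{(1,1)}$ and
$\sigma=e_{(2)}-e_{(1,1)}$, and let $e_1,\dots,e_{p-1}$ be the remaining
diagonal idempotents. Let $\alpha_i$ and $\beta_i$ be the elements whose only
non-zero blocks are $C^i_{21}$ and $C^i_{12}$ respectively. We take these
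blocks to be $(1,1)$ and $(p,-p)^\top$ for $i=1$, and $1$ and $p$ for $i>1$.
Together with $\sigma$ and the idempotents, these elements generate $\bB_2$
over $\Z_p$. They satisfy
\[
\sigma^2=e_0,\qquad\alpha_1\beta_1=0,\qquad\alpha_{i+1}\alpha_i=0,\qquad
\beta_i\beta_{i+1}=0.
\]
In the resulting quiver at most two arrows start, and at most two end, at each
vertex. Each arrow other than the special loop $\sigma$ has at most one
successor and at most one predecessor not excluded by a zero relation. So these
relations define a clannish algebra, and clannish algebras are tame \cite{cb}.
Hence its quotient $\fk\ot\bB_2$ is tame.

Let $n=p+2$. If $p\ge5$ and $e=e_{(3)}+e_{(2,1)}$, then
\[
e\bA e=\{(a,b,C,c)\in\Z_p^2\times\Mat(2,\Z_p)\times\Z_p\mid
C\equiv\diag(a,b),\ c\equiv b\}.
\]
Modulo $p$ its quiver has one loop at the first vertex, two loops at the
second, and one arrow in each direction. So it is wild by (b). If $p=3$, then
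$\fk\ot\bE$ is wild by Example~\ref{ex3}. If $p=2$, then by Lemma~\ref{ext} the
separated quiver contains the $4$-cycle used above and a further arrow from
$\La^2$ to $\La^1$.
\end{proof}

\section{Torsion free modules}\label{s6}

\begin{theorem}\label{tf}
The torsion free functors in $\pol n{\Z_p}$ are
\begin{enumerate}
\item of finite type if $n\le p$, or if $n=p+1$ and $p$ is odd;
\item tame of infinite type if $p=2$ and $n=3$, or if $p\ge5$ and $n=p+2$;
\item wild in all other cases.
\end{enumerate}
\end{theorem}
\begin{proof}
We compute the quiver of the B\"ackstr\"om order $\bB_m$. Each congruence
involving some $C^i_{22}$ gives a connected component of type $A_3$. There is
one more component, $Y_m$. Its sources are the partitions $\la$ of $m$. Its
sinks are a copy $\la'$ of each $\la$, and the partitions $\mu$ of $m-1$. The
arrows are $\la\to\la'$, and $\la\to\mu$ for $\mu\subset\la$.

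Thus $Y_1=A_3$ and $Y_2=A_5$. The graph $Y_3$ is the chain
\[
(3)'-(3)-(2)-(2,1)-(1,1)-(1^3)-(1^3)'
\]
with $(2,1)'$ attached to the middle vertex, so it is $\tilde E_7$. In $Y_4$
the adjacent vertices $(3,1)$ and $(2,1)$ both have valency three, so $Y_4$
properly contains $\tilde D_5$. By Theorem~\ref{str} and (c), this proves (1)
and all the claims for $p\ge5$.

For $p=3$, $n=5$, Example~\ref{ex3} shows that $L(2,1)$ has total multiplicity
$1+1+2+1=5$. For $p=2$, the total multiplicity of $\La^2$ is $4$ if $n=3$, by
Example~\ref{ex2}. It is at least $5$ if $n=4$, since $\La^2$ also occurs in
$S_{(2,2)}$. Lemma~\ref{star} applies in these three cases. What remains is the
following proposition.
\end{proof}

\begin{prop}\label{cubic}
The lattices over the order $\bC$ of Example~\ref{ex2} are tame.
\end{prop}

\begin{erem}
This is stated in \cite{cu}, where it is deduced from a presentation of the
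$2$-adic cubic order as a B\"ackstr\"om order (Proposition~6.1 of the arXiv
version). That presentation cannot be exact. It implies that twice the identity
of each component belongs to $\bA$. For the component $(2)$, this element acts
on $\bar V\ot\bar V$ as $1$ plus the flip, which is not zero. So it does not
satisfy Proposition~\ref{cong}.
\end{erem}

\begin{proof}
\emph{Step 1: a matrix problem.} Put $e=e_{(1^3)}$, so that $e\bC e=\bK$. The
indecomposable $\bK$-lattices are $\bK$ and its two projections, $Z$ (to the
entry $C^1_{22}$) and $Z'$ (to the entry $b$). For a $\bK$-lattice $Y$ put
\[
Y^-=(\bC e\ot_\bK Y)/\text{torsion},\qquad Y^+=\Hom_\bK(e\bC,Y).
\]
For every $\bC$-lattice $M$ there are canonical maps $(eM)^-\to M\to(eM)^+$.
The matrix form of $\bG(3)$ shows that $Y^-=Y^+$ for $Y=\bK$ and $Y=Z'$, and
that $Z^+/Z^-=\Theta$. So a summand $\bK$ or $Z'$ of $eM$ splits off a summand
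of $M$. We discard these two lattices and assume that $eM=Z\ot W$ with $W$ free
over $\Z_2$.

Let $X$ be the projection of $M$ to the components of degree at most $2$. It is
a $\bB_1$-lattice, and
\[
Z^-\ot W\subseteq M\subseteq X\oplus(Z^+\ot W).
\]
Put $\bar W=W/2W$. Then $M$ is the preimage of the graph of a homomorphism
\[
f:X\to(\Theta\ot\bar W)/K,
\]
where $K$ is a submodule of $\Theta\ot\bar W$. Automorphisms of $X$ and of
$\bar W$ do not change the isomorphism class of $M$.

The module $\Theta$ has a basis $t,u,z$. The image $\bar\bB$ of $\bB_1$ in
$\End\Theta$ is generated by the projections onto $\langle t,z\rangle$ and
$\langle u\rangle$ and by the maps $t\mapsto u$ and $u\mapsto z$. Put
\[
[21]=\Theta/\langle z\rangle,\quad[12]=\langle u,z\rangle,\quad
[2]=\Theta/[12],\quad[1]=[12]/\langle z\rangle.
\]
A submodule $K$ amounts to a flag $W_t\subseteq W_u\subseteq W_z\subseteq\bar W$
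together with a linear map $W_t\to\bar W/W_z$. So there are five indecomposable
pairs $(\bar W,K)$. One is $(\F_2,\Theta)$, which has zero quotient and splits
off. The others are
\[
a=(\F_2,0),\quad c=(\F_2,\langle z\rangle),\quad d=(\F_2,[12]),\quad
b=(\F_2^2,\ \bar\bB(t\ot w_1+z\ot w_2)),
\]
where $w_1,w_2$ is a basis of $\F_2^2$. The quotients $(\Theta\ot\bar W)/K$ for
$a,b,c,d$ are $\Theta,\Theta,[21],[2]$. By inspection, every homomorphism from
one of these quotients to that of $b$, $c$ or $d$ comes from a morphism of
pairs.

By (c), there are six indecomposable $\bB_1$-lattices. They are $T=\Id\ot\Id$,
$\La=\La^2$, $S=S^2$, the divided square $\Ga$, $I=\Id$, and the projective
cover $P$ of $I$. Their largest quotients over $\bar\bB$ are
\[
\begin{array}{cccccc}T&\La&S&P&\Ga&I\\
\Theta&[2]&[21]&[12]&[12]&[1].\end{array}
\]
There are surjections $T\to\La$, $T\to S$, $P\to\Ga$, $P\to I$ and embeddings
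$S\to P$, $\Ga\to T$, $\La\to T$. All of them are non-zero on these quotients.
The lattice $T$ is projective, and every map from a $\bB_1$-lattice to
$\Theta=T/2T$ lifts to $T$. We view $f$ as a matrix with columns of types
$T,\La,S,P,\Ga,I$ and rows of types $a,b,c,d$.

\emph{Step 2: surjections onto $\Theta$.} Suppose that the image $K'$ of $f$ in
the $a$-rows $\Theta\ot W_a$ is not contained in $[12]\ot W_a$. Then the pair
$(W_a,K')$ has a direct summand $(W',K'')$ with $K''\simeq\Theta$ and
$\dim W'\le2$. By the lifting properties of $T$, we can write $X=T\oplus X'$ so
that, within the $a$-rows, $T$ maps onto $K''$, while $X'$ has zero entries in
$\Theta\ot W'$. Morphisms from $a$ to $b,c,d$ clear the other entries of this
$T$-column. So a summand $T\to a$ or $T\to a\oplus a$ splits off. We discard
these summands.

Suppose next that $f$ is surjective in some $b$-row. Write $X=T\oplus X'$ with
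$X'$ zero in that row. Use this row to clear the entries of $T$ in the other
rows of types $b,c,d$. The entry of $T$ in the $a$-rows is $t\mapsto z\ot w$
for some $w\in W_a$.

If $z\ot w$ lies in the image of $X'$ in the $a$-rows, we remove this entry by
a map $T\to X'$ and clear the rows $b,c,d$ again. Then $T\to b$ splits off.
Otherwise $w$ has a complement $W'$ in $W_a$ such that this image lies in
$\Theta\ot W'$. Then $T\to a\oplus b$ splits off. We discard these summands
too.

\emph{Step 3: two removable blocks.} Now the $a$-rows and $b$-rows take values
in $[12]$. Every entry of $f$ is a scalar, and the blocks that can be non-zero
are the following.
\[
\begin{array}{c|cccccc}
 &T&\La&S&P&\Ga&I\\ \hline
a&*&*&*&*&*&\\
b&*&*&*&*&*&\\
c&*& &*&\circ&\circ&*\\
d&*&*&*& & &
\end{array}
\]
The morphisms $a,b\to c$, $\ P,\Ga\to T,S$ and $P\to I$ change only the blocks
marked $\circ$. They allow three operations on these blocks:
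\begin{itemize}
\item adding the $(P,\Ga)$-part of an $a$-row or a $b$-row to a $c$-row;
\item adding the $c$-part of a $T$-column or an $S$-column to a $P$-column or a
$\Ga$-column;
\item adding an $I$-column to a $P$-column.
\end{itemize}
We may also add $\Ga$-columns to $P$-columns. If the submatrix with rows $a,b$
and columns $P,\Ga$ has independent columns, the first operation kills the
blocks $\circ$. We show that otherwise a summand from a finite list splits off.
Let $W_c$ be the space of the $c$-rows. Let $U\subseteq W_c$ be spanned by the
$c$-parts of the columns $T,S$, and let $U'$ be spanned by $U$ and the columns
$I$.

Suppose first that, after a change of basis, some $\Ga$-column has only a
$c$-part $w$. We may change $w$ modulo $U$, so this column splits off if
$w\in U$. If $w\in U'\setminus U$, we arrange that $w$ is also an $I$-column,
and choose a complement of $w$ containing $U$. If $w\notin U'$, we choose a
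complement containing $U'$. Subtracting the chosen columns clears the
$w$-coordinates of all other columns. So $\Ga\oplus I\to c$ or $\Ga\to c$
splits off.

If there is no such $\Ga$-column, the first operation kills the block
$(c,\Ga)$. After column operations, some $P$-column has only a $c$-part $w$. If
$w\in U'$, this column splits off. Otherwise we choose a complement of $w$
containing $U'$, and $P\to c$ splits off.

\emph{Step 4: a tubular algebra.} We may now assume that the blocks $\circ$ are
zero. Let $\mathcal R$ be the linear category given by the quiver with arrows
\begin{gather*}
S\to P\to\Ga\to a\leftarrow\La\to d\leftarrow c\leftarrow S,\\
T\to\La,\quad T\to S,\quad I\to c,\quad a\to b,\quad d\to b,
\end{gather*}
in which parallel paths are equal and the path $I\to c\to d$ is zero. The
blocks $*$ are exactly the non-zero morphism spaces of $\mathcal R$ from column
types to row types. The arrows between column types, and those between row
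types, are realized by the morphisms of Step~1. They act on the blocks $*$ as
they do in $\mathcal R$, and they create no entries in the blocks $\circ$.

So $f$ is a radical map between projective $\mathcal R$-modules, and isomorphic
maps give isomorphic lattices. If $f$ is indecomposable and has non-zero
target, it is the minimal presentation of an indecomposable module. It
therefore suffices to show that $\mathcal R$ is tame.

The first line of arrows is a quiver of type $\tilde A$ with exceptional tubes
of ranks $3$ and $4$. The vertex $I$ extends it by the simple module at $c$,
which lies at the mouth of the tube of rank $3$. The vertex $T$ extends it by
the representation with all spaces one-dimensional and all maps the identity,
which lies at the mouth of a homogeneous tube. Hence
$\mathcal R_0=\mathcal R\setminus\{b\}$ is a tubular algebra of type $(4,4,2)$
\cite[Chapter~5]{ri}.

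Moreover, $\mathcal R(y,b)$ is dual to $\mathcal R_0(T,y)$, naturally in $y$.
So $\mathcal R$ is a full convex subcategory of the repetitive category of
$\mathcal R_0$, with $b$ the next copy of $T$. The repetitive category of a
tubular algebra is tame \cite{hr,ns}.
\end{proof}

\section{Localization and Drozd's conjecture}\label{s7}

We pass from local to global statements by the id\`ele method of \cite{ad}. Let
$\bR$ be a proper subring of $\Q$. Put $\hat\bR=\prod\Z_q$, where $q$ runs
through the primes not invertible in $\bR$, and write $\hat M=\hat\bR\ot M$.

\begin{lemma}\label{genus}
Let $\bO$ be an $\bR$-order in a product of full matrix algebras over $\Q$.
Suppose that for each factor $\la$ there are a positive integer $N_\la$ and a
maximal order $\Ga_\la$ in this factor, containing the projection of $\bO$,
such that $N_\la\Ga_\la\subseteq\bO$ and the map
$\bR^\times\to(\bR/N_\la)^\times$ is onto. Then:
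\begin{enumerate}
\item finitely generated $\bO$-modules with isomorphic localizations are
isomorphic;
\item an $\bR$-order that is conjugate to $\bO$ at every prime is conjugate to
$\bO$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\bR$ is principal, and $\GL_m(\bR)\to\GL_m(\bR/N_\la)$ is onto for
all $m$. Hence
\begin{equation}\label{idele}
\GL_m(\Q\ot\hat\bR)=\GL_m(\Q)\cdot
\{u\in\GL_m(\hat\bR)\mid u\equiv1\bmod N_\la\}.
\end{equation}
The units of $\hat\Ga_\la$ congruent to $1$ modulo $N_\la$ give units of
$\hat\bO$. This proves (2).

Let $M$ be a finitely generated $\bO$-module. Since $\Ga_\la$ is hereditary,
$\Ga_\la\ot_\bO M$ is the direct sum of a torsion module and a lattice $L$,
with $\End L=\Mat(m,\bR)$ for some $m$. Let $\iota:M\to L$ be the natural map.
Let $\kappa:L\to M$ be induced by $\gamma\ot x\mapsto(N_\la\gamma)x$.

Take $u=1+N_\la\varphi\in\GL_m(\hat\bR)$. The endomorphism
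$1+\kappa\varphi\iota$ of $\hat M$ is the identity on the torsion part.
Rationally it is $u$ in the factor $\la$ and the identity in the other factors.
So it has unit determinant modulo torsion, and it is an automorphism.

Now let $\psi:\hat M\to\hat M'$ be an isomorphism. Then
$\Q\ot M\simeq\Q\ot M'$. By \eqref{idele} we can compose $\psi$ with
automorphisms of the above form so that $\Q\ot\psi$ is defined over $\Q$. The
group $\Hom(M,M')$ is finitely generated over $\bR$. So an element of its
completion that is rational modulo torsion belongs to $\Hom(M,M')$ itself. Thus
$\psi$ comes from an isomorphism $M\to M'$.
\end{proof}

The definition of $\bB_m$ makes sense with any ring $\bR$ in place of $\Z_p$.

\begin{theorem}
Let $p\le n\le2p-2$, and let $\bR$ be obtained from $\Z$ by inverting all
primes $q\le n$ other than $p$. Then $\pol n\bR$ is equivalent to the category
of finitely generated modules over the $\bR$-order
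\[
\bO=\bR^t\times\bB_1\times\dots\times\bB_{n-p+1}.
\]
Two functors in $\pol n\bR$ with isomorphic localizations are isomorphic.
\end{theorem}
\begin{proof}
The integers $1,\dots,p-1$ are invertible in $\bR$. So Lemma~\ref{genus}
applies to $\bO$ with all $N_\la=p$.

Since $\Q\ot\bA_n$ is split, there is an $\bR\ot\bA_n$-lattice $P$ whose
completion at $p$ is $\bA\eps$. At the other primes of $\bR$ the order is
maximal. Hence $P$ is a projective generator. The opposite of its endomorphism
ring is maximal away from $p$, and it is isomorphic to $\bO$ at $p$ by
Theorem~\ref{str}. Identify the two rational algebras so that their factors
correspond as in this isomorphism. Then the two orders are conjugate at every
prime. Both claims now follow from Lemma~\ref{genus}.
\end{proof}

For $n=p$ we have $\bR=\Z[1/(p-1)!]$, and the first claim is the conjecture of
\cite[Section~7]{cu}. We read that conjecture with the congruences
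$C^i_{12}\equiv0$, which appear in the cubic case \cite[Proposition~3.1]{cu}.

\begin{theorem}
The functors in $\pol n\Z$ are determined up to isomorphism by their
localizations if and only if $n\le3$. For $n\ge4$ this fails even for torsion
free functors.
\end{theorem}
\begin{proof}
The case $n\le3$ is stated in \cite{cu}. Its proof there uses the presentation
discussed in Section~\ref{s6}, so we give another. We apply Lemma~\ref{genus}
to $\bA_3$, with $N_\la=4$ for $|\la|=2$ and $N_\la=6$ otherwise. The units
modulo $4$ and modulo $6$ are $\pm1$. The remaining hypothesis is local and
Morita invariant.

At the prime $3$ it follows from Theorem~\ref{str}, because the components of
degree $2$ split off as maximal orders. At the prime $2$, take for $\Ga_\la$
the full matrix rings in Example~\ref{ex2}. Then $2\Ga_\la\subseteq\eps\bA\eps$
for $|\la|=1,3$. For $|\la|=2$ we have
$4\Ga_\la\subseteq2\eps\bS_2\eps\subseteq\eps\bA\eps$. At all other primes
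$\bA_3$ is maximal.

Now let $n=4$. Let $\pi$ be a projection of $V$ onto a summand of rank one, and
put $e=[\pi]$. The ring $e\bA_4e$ is spanned by the elements $[k\pi]$,
$k\in\Z$. It is dual to the group of integer valued polynomials in $k$ of
degree at most $4$ without constant term. We use the congruence
$k^4\equiv k^2\pmod{12}$, which appears for another purpose in \cite{xa}. For
$c\in\Z$ the matrices
\[
\varphi_c(k)=\begin{pmatrix}k^2&c(k^4-k^2)/12\\0&k^4\end{pmatrix}
\]
are integral and multiplicative in $k$. So they define an $e\bA_4e$-lattice
$M_c$.

A homomorphism $M_1\to M_5$ preserves the eigenline with eigenvalue $k^2$. So
it has the form
$\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)$, and
the only condition on its entries is
\[
\alpha+12\beta=5\delta.
\]
There is no integer solution with $\alpha,\delta\in\{\pm1\}$. Hence
$M_1\not\simeq M_5$. On the other hand, $(\alpha,\beta,\delta)=(5,0,1)$ gives
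an isomorphism at every prime $q\ne5$, and $(1,1/3,1)$ gives one at $5$.

Put $F_c=(\bA_4e\ot_{e\bA_4e}M_c)/\text{torsion}$. This construction commutes
with localization, and $F_c(\Z)=M_c$. So $F_1$ and $F_5$ are torsion free
quartic functors that are locally isomorphic but not isomorphic.
\end{proof}

\end{document}
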